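\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Centr}{Z}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Virtual sections of $\Aut(G)\to\Out(G)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Carette's criteria for $\Aut(G)\to\Out(G)$ to have a section over a finite index subgroup, together with his theorem that such a section exists for every finitely generated Coxeter group $W$. We also show that $\Out(W)$ is virtually residually $p$ for every prime $p$. The argument for Coxeter groups uses no non-positive curvature and no structure theory of parabolic subgroups. The only result it quotes is the description of word length by positive and negative roots.
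\end{abstract}
\maketitle

An epimorphism is said to \textbf{split virtually} if it maps some subgroup of its source isomorphically onto a finite index subgroup of its target. We are concerned with the projection $f:\Aut(G)\to\Out(G)$, and with three theorems of Carette \cite{Car15} about it. The first is an algebraic criterion.

\begin{alphtheorem}\label{thm:A}
Assume that $G$ is finitely generated and residually finite, that its finite subgroups fall into finitely many conjugacy classes, and that one of them has finite centralizer. Then $\Aut(G)\to\Out(G)$ splits virtually and $\Out(G)$ is residually finite.
\end{alphtheorem}

The second is its geometric counterpart.

\begin{alphtheorem}\label{thm:B}
Assume that a residually finite group $G$ has a properly discontinuous cocompact isometric action on a complete $\CAT(0)$ space, in which some finite subgroup has a bounded fixed point set. Then $\Aut(G)\to\Out(G)$ splits virtually and $\Out(G)$ is residually finite.
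\end{alphtheorem}

The third is the principal application. In \cite{Car15} it is stated with finitely many primes excluded.

\begin{alphtheorem}\label{thm:C}
For every finitely generated Coxeter group $W$, the projection $\Aut(W)\to\Out(W)$ splits virtually. The group $\Out(W)$ is virtually residually $p$ for every prime $p$, and is therefore residually finite and virtually torsion-free.
\end{alphtheorem}

Here a finitely generated \textbf{Coxeter group} is presented by a finite set $S$ of generators and the relations $(st)^{m_{st}}=1$. The matrix $(m_{st})$ is symmetric, with ones on the diagonal and other entries in $\{2,3,\dots,\infty\}$, and an infinite entry imposes no relation.

Before Carette's work, splittings were known for right-angled Coxeter groups \cite{Tit88,Muh98}. Residual finiteness of $\Out(G)$ can also be approached through conjugacy separability, following Grossman \cite{Gro74}. This was carried out for certain even Coxeter groups in \cite{CM13}, and for virtually compact special groups in \cite{AMS16}; neither result is known to cover all Coxeter groups. More recently, Fioravanti \cite{Fio26} proved the twist conjecture and deduced that $\Aut(W)$ is finitely generated. We use none of these results.

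Carette deduces Theorem~\ref{thm:C} from Theorem~\ref{thm:B}. This requires the Davis complex, Moussong's theorem that it is $\CAT(0)$ \cite{Mou88}, and the fixed point theorem for $\CAT(0)$ spaces. The residual properties then come from theorems of Malcev, Baumslag \cite{Bau63}, Platonov \cite{Pla68} and Lubotzky \cite{Lub80}. We keep his key idea, which is to lift outer automorphisms by means of a maximal finite subgroup, and make three changes.
\begin{itemize}
\item The geometry is replaced by one inequality between numbers of roots. It gives a finite subset of $W$ that contains both a conjugate of every finite subgroup and the normalizer of a largest one.
\item The theorems of Platonov and Lubotzky are replaced by one computation in the group ring, and Malcev's by reduction modulo an integer.
\item The virtual section is obtained directly as a point stabilizer, with no kernel left to remove.
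\end{itemize}
The first change is the main saving. The last is a small one, since the original proof of Theorem~\ref{thm:A} is already short. Beyond elementary algebra, our proof of Theorem~\ref{thm:C} quotes only Theorem~\ref{thm:roots}, the textbook fact behind the linearity of $W$, on which \cite{Car15} relies as well.

The tools are classical. The cone in Section~\ref{sec:coxeter} is the interior of the Tits cone, and averaging in it is Tits' method for studying finite subgroups \cite[Ch.~V, \S4, Ex.~2]{Bou68}. Proposition~\ref{prop:coxeter} is known, and much more is known about normalizers of parabolic subgroups \cite{Deo82,BrH99,Kra09}. The last step of its proof is a linear form of the observation that the fixed points of a finite group $H$ lie on one side of the wall of $s$ when $\langle H,s\rangle$ is infinite; compare \cite[Lemma~7.13]{MN16}. Proposition~\ref{prop:p} also follows from Lubotzky's theorem. Our proof of it borrows the device, used by Bass and Lubotzky \cite{BL83} for schemes, of letting automorphisms act modulo the powers of an ideal of finite index.

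Section~\ref{sec:residual} establishes the residual properties we need. Section~\ref{sec:criteria} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:coxeter} proves Theorem~\ref{thm:C}, without using Theorem~\ref{thm:B}.

\section{Residual properties of automorphism groups}\label{sec:residual}

A group is \textbf{residually finite} (resp.\ \textbf{residually $p$}) if its homomorphisms to finite groups (resp.\ finite $p$-groups) separate its elements. Both properties pass to subgroups, and the first also passes to finite index overgroups. We shall often use that $\Hom(G,F)$ is finite when $G$ is finitely generated and $F$ is finite.

\begin{lemma}[Baumslag \cite{Bau63}]\label{lem:rf}
If $G$ is finitely generated and residually finite, then $\Aut(G)$ is residually finite.
\end{lemma}
\begin{proof}
For each finite group $F$, the group $\Aut(G)$ permutes the finite set $\Hom(G,F)$. If $\alpha(g)\neq g$, then $\alpha$ moves any homomorphism that separates $\alpha(g)$ from $g$.
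\end{proof}

\subsection{Groups of integer matrices}
Subgroups of $\GL_d(\ZZ)$ are residually finite, by reduction modulo large integers. For them the lemma can be sharpened.

\begin{prop}\label{prop:p}
If $G<\GL_d(\ZZ)$ is finitely generated, then $\Aut(G)$ is virtually residually $p$ for every prime $p$.
\end{prop}
\begin{proof}
Let $N$ be the intersection of the kernels of all homomorphisms $G\to\GL_d(\FF_p)$. It is characteristic and of finite index, so it has a finite generating set $X$. Let $R=\ZZ[G]$ be the group ring and let $I$ be the kernel of $R\to\FF_p[G/N]$. This two-sided ideal is $\Aut(G)$-invariant. As a left ideal it is generated by $p$ and the elements $x-1$ with $x\in X$, and so $I^k$ is generated by their $k$-fold products. Thus $I^k/I^{k+1}$ is a finitely generated module over the finite ring $R/I$, and each $R/I^k$ is finite. The kernel $A_k$ of the action of $\Aut(G)$ on $R/I^k$ therefore has finite index.

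The natural ring homomorphism $R\to\Mat_d(\ZZ)$ maps $I$ into $p\Mat_d(\ZZ)$. So for $\alpha\in A_k$ and $g\in G$, the matrices $\alpha(g)$ and $g$ agree modulo $p^k$. Hence $\bigcap_k A_k=\{1\}$.

Now let $\alpha\in A_k$ with $k\geq2$. Since $\alpha$ changes each element of $I$ by an element of $I^2$, it acts trivially on $I^k/I^{k+1}$. Given $r\in R$, write $\alpha(r)=r+y$ with $y\in I^k$. Then
\[
\alpha^p(r)\equiv r+py\equiv r \pmod{I^{k+1}},
\]
so $\alpha^p\in A_{k+1}$. Consequently all the finite groups $A_2/A_k$ are $p$-groups, and $A_2$ is residually $p$.
\end{proof}

\section{The algebraic and geometric criteria}\label{sec:criteria}

We write $\Centr_G(H)$ and $\Norm_G(H)$ for the centralizer and the normalizer of $H$ in $G$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $H$ be a finite subgroup with finite centralizer. Then $\Norm_G(H)$ is finite, because $\Norm_G(H)/\Centr_G(H)$ embeds in $\Aut(H)$. Let $X$ be a finite generating set of $G$, and choose a homomorphism $\pi$ from $G$ to a finite group $F$ which is injective on the finite set
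\[
\{g^{-1}xg \mid x\in X,\ g\in\Norm_G(H)\}.
\]
Consider the pairs $(K,\theta)$ with $K<G$ finite and $\theta\in\Hom(G,F)$. The group $\Aut(G)$ acts on them by $\alpha\cdot(K,\theta)=(\alpha(K),\theta\circ\alpha^{-1})$. Let $A$ be the stabilizer of $(H,\pi)$.

If conjugation by $g$ lies in $A$, then $g\in\Norm_G(H)$ and $\pi(g^{-1}xg)=\pi(x)$ for all $x\in X$, so $g$ is central by the choice of $\pi$. Thus $f$ is injective on $A$. Since $\Hom(G,F)$ is finite and $K$ ranges over finitely many conjugacy classes, $\Inn(G)$ has finitely many orbits of pairs. The group $\Out(G)$ permutes these orbits, and $f(A)$ is the stabilizer of the orbit of $(H,\pi)$. Thus $f(A)$ has finite index, and $f$ splits virtually. By Lemma~\ref{lem:rf} the group $f(A)\cong A$ is residually finite, and hence so is $\Out(G)$.
\end{proof}

\subsection{Actions on $\CAT(0)$ spaces}
We use two standard facts. A group acting properly and cocompactly by isometries on a $\CAT(0)$ space is finitely generated and has finitely many conjugacy classes of finite subgroups \cite[III.$\Gamma$.1.1]{BH99}. A group of isometries of a complete $\CAT(0)$ space with a bounded orbit has a fixed point \cite[II.2.8]{BH99}.

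\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $H$ be a finite subgroup whose fixed point set is bounded. This set is nonempty and invariant under $\Centr_G(H)$. So $\Centr_G(H)$ fixes a point, and is finite by properness. Theorem~\ref{thm:A} applies.
\end{proof}

\section{Application to Coxeter groups}\label{sec:coxeter}

Let $W$ be a Coxeter group with finite Coxeter generating set $S$ and word length $\ell$. It acts on the real vector space $V$ with basis $(e_s)_{s\in S}$ by
\[
s(e_t)=e_t+2\cos(\pi/m_{st})\,e_s ,
\]
where $\pi/\infty=0$. Note that $s(e_s)=-e_s$, and that $s$ fixes every linear form vanishing on $e_s$. The vectors $w(e_s)$ are the \textbf{roots}. A root is \textbf{positive} (resp.\ \textbf{negative}) if all its coordinates are $\geq0$ (resp.\ $\leq0$).

\begin{theorem}[{\cite[\S\S5.3, 5.4 and 5.6]{Hum90}}]\label{thm:roots}
Every root is positive or negative, and each $w\in W$ sends exactly $\ell(w)$ positive roots to negative roots.
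\end{theorem}

In particular the action is faithful, and each $s\in S$ permutes the positive roots other than $e_s$.

\subsection{Finite subgroups}
The group $W$ acts on linear forms $\varphi\in V^*$ on the right, by $\varphi w=\varphi\circ w$. Let $n(\varphi)$ be the number of positive roots $\beta$ with $\varphi(\beta)\leq0$, and put
\[
U=\{\varphi\in V^*\mid n(\varphi)<\infty\},\qquad
D=\{\varphi\in U\mid \varphi(e_s)\geq0\text{ for all }s\in S\}.
\]
If $\varphi,\psi\in U$ and $c\geq0$, then $\varphi+c\psi\in U$. As $s$ permutes the positive roots other than $e_s$, we have $n(\varphi s)\leq n(\varphi)+1$, so $U$ is $W$-invariant. For the same reason, $n(\varphi s)=n(\varphi)-1$ whenever $\varphi\in U$ and $\varphi(e_s)<0$.

\begin{lemma}\label{lem:cone}
Every $W$-orbit in $U$ meets $D$, and the set $B=\{w\in W\mid Dw\cap D\neq\emptyset\}$ is finite.
\end{lemma}
\begin{proof}
By the last observation, a form that minimizes $n$ in its orbit lies in $D$.

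Suppose that $\varphi$ and $\varphi w$ lie in $D$. If $w$ sends a positive root $\beta$ to a negative one, then $\varphi(w\beta)\leq0$. Therefore
\[
\ell(w)\leq n(\varphi w).
\]
For $\psi\in D$, the number $n(\psi)$ counts the positive roots in the span of $\{e_s\mid\psi(e_s)=0\}$, so it depends only on a subset of $S$. Hence $n$ is bounded on $D$, and $\ell$ is bounded on $B$.
\end{proof}

\begin{prop}\label{prop:coxeter}
The finite subgroups of $W$ fall into finitely many conjugacy classes, and those of largest order have finite normalizer.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cone}, the stabilizer of any point of $U$ is conjugate into the finite set $B$. The sum of coordinates $\sigma\in V^*$ has $n(\sigma)=0$, so any finite subgroup $K$ fixes a point of $U$, namely $\sum_{k\in K}\sigma k$. This proves the first assertion.

Let $H$ be a finite subgroup of largest order. After conjugation, it fixes some $\varphi\in D$. Let $w\in\Norm_W(H)$, so that $H$ also fixes $\psi=\varphi w$. Suppose that $\psi(e_s)<0$ for some $s\in S$. Then for a suitable $c\geq0$ the form $\varphi+c\psi\in U$ vanishes on $e_s$. Its stabilizer is finite and contains both $H$ and $s$, so $s\in H$ by maximality. But then $\psi(e_s)=\psi(se_s)=-\psi(e_s)$, a contradiction. Thus $\psi\in D$, and so $\Norm_W(H)\subset B$.
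\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
The finitely many numbers $2\cos(\pi/m_{st})$ are algebraic integers, so the ring $\mathcal O\subset\RR$ they generate is a free abelian group of finite rank. The group $W$ preserves $\bigoplus_{s}\mathcal O e_s$ and acts faithfully on it. Hence $W$ embeds in some $\GL_d(\ZZ)$, and in particular it is residually finite. By Proposition~\ref{prop:coxeter} and Theorem~\ref{thm:A}, the projection $\Aut(W)\to\Out(W)$ splits virtually and $\Out(W)$ is residually finite.

A finite index subgroup of $\Out(W)$ thus embeds in $\Aut(W)$. By Proposition~\ref{prop:p}, for every prime $p$ the group $\Out(W)$ has a residually $p$ subgroup $\Gamma_p$ of finite index. Torsion elements of $\Gamma_p$ have $p$-power order, so the finite index subgroup $\Gamma_2\cap\Gamma_3$ is torsion-free. \qed

\end{document}
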